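\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\K}{\mathscr{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{A short proof of the pointwise Schauder estimate for linear
parabolic integro-differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pointwise Schauder estimate of Jin
and Xiong for viscosity solutions of linear parabolic integro-differential
equations, with constants that stay bounded as the order tends to $2$. The tools
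are the maximum principle and the heat kernel of an operator of finite range.
\end{abstract}

\section{Introduction}

Integro-differential operators are the generators of jump processes. A
regularity theory for the associated viscosity solutions, uniform as the order
tends to $2$, was built by Caffarelli and Silvestre \cite{CS09,CS11} in the
elliptic case and by Chang Lara and D\'avila \cite{CD1,CD2} in the parabolic
case. On this basis, Jin and Xiong \cite{JX} proved an optimal pointwise Schauder
estimate in the spatial variables. The purpose of this paper is to prove their
theorem directly from the definition of a viscosity solution.

Let $\sigma\in(0,2)$ and $Q_r=B_r\times(-r^\sigma,0]$. The equation is
\begin{equation}\label{eq:main}
u_t-Lu=f\quad\text{in }Q_5,\qquad
Lu(x,t)=\int_{\R^n}\delta u(x,y;t)K(x,y;t)\ud y,
\end{equation}
where $\delta u(x,y;t)=u(x+y,t)+u(x-y,t)-2u(x,t)$. The kernel is even in $y$, and
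for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
\frac{(2-\sigma)\lambda}{|y|^{n+\sigma}}\le K(x,y;t)\le
\frac{(2-\sigma)\Lambda}{|y|^{n+\sigma}}.
\end{equation}
The frozen kernel $K_0(y)=K(0,y;0)$ is assumed to be $C^1$ away from the origin,
with
\begin{equation}\label{eq:C1}
|\nabla K_0(y)|\le\Lambda|y|^{-n-\sigma-1}.
\end{equation}
Distances between kernels are measured in the norm
\[
\|H\|_\sigma=\sup_{0<r\le1}r^{\sigma-2}\int_{\R^n}|H(y)|\min(|y|^2,r^2)\ud y .
\]
The data are H\"older continuous at the single point $(0,0)$: for all
$(x,t)\in Q_5$,
\begin{gather}
\|K(x,\cdot\,;t)-K_0\|_\sigma\le\Lambda\big(|x|^\alpha+|t|^{\alpha/\sigma}\big),
\label{eq:holK}\\
|f(x,t)-f(0,0)|\le M_f\big(|x|^\alpha+|t|^{\alpha/\sigma}\big),\qquad
|f(x,t)|\le M_f.\label{eq:holf}
\end{gather}
Viscosity solutions are those of \cite{CD1,CD2}, and the definition is recalled
in the Appendix. We write $[s]$ for the integer part of $s$.

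\begin{thm}\label{thm:main}
Let $0<\sigma_0\le\sigma<2$ and $\alpha\in(0,1)$, and suppose that
$|\sigma+\alpha-j|\ge\va_0>0$ for $j=1,2,3$. Assume
\eqref{eq:ell}--\eqref{eq:holf}, and let $u$ be a bounded viscosity solution of
\eqref{eq:main}. Then there is a polynomial $P$ of degree at most
$[\sigma+\alpha]$ such that
\[
\sup_{0<|x|<1}\frac{|u(x,0)-P(x)|}{|x|^{\sigma+\alpha}}
+\sum_{j=0}^{[\sigma+\alpha]}|\nabla^jP(0)|
\le C\big(\|u\|_{L^\infty(\R^n\times(-5^\sigma,0])}+M_f\big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\sigma_0,\alpha$ and $\va_0$.
\end{thm}

This contains \cite[Theorem 1.1]{JX}, including the uniformity as $\sigma\to2$.
There, two $y$-derivatives of $K(x,y;t)$ are controlled at every $(x,t)$. Here
one derivative at $(0,0)$ is enough.

The only earlier proof that we know is the one in \cite{JX}. It solves a
Dirichlet problem for the frozen operator at every scale and estimates the errors
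by two compactness lemmas. It draws from \cite{CD1,CD2} the interior H\"older and
$C^{1,\alpha}$ estimates, the solvability of the Dirichlet problem, regularity at
the boundary and in time, and stability under weak convergence of operators.
Other approaches to nonlocal Schauder estimates, among them blow-up and Campanato
arguments, can be found in \cite{DK,Se,DZ,DJZ,FR}. Those estimates concern
coefficients that are H\"older or Dini continuous throughout the domain. For
recent results on fractional heat operators with constant coefficients, see
\cite{DSVV,GSX}.

The main obstacle to an iteration with polynomials is the tail: an error of size
$|x|^{\sigma+\alpha}$ is not integrable against $K$ at infinity. We remove the
tail from the operator. At each scale we cut $K$ off at a short distance and put
back a bump that carries the mass removed from $K_0$. Up to a small error, $L$ is
then an operator of finite range plus a convolution with an even $C^1$ function
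$J$ of integral zero. The convolution is moved to the right-hand side. Only its
gradient matters, and $\nabla J$ decays fast enough to integrate
$|x|^{\sigma+\alpha}$. For an operator of finite range, a barrier built from
$\cosh|x|$ shows that lateral boundary values have an exponentially small effect.
We can therefore compare $u$ with an explicit solution of a Cauchy problem in the
whole space. No Dirichlet problem, compactness of solutions, Liouville theorem or
Krylov--Safonov estimate is needed, and all values of $[\sigma+\alpha]$ are
treated together. The only result that we quote is the classical
L\'evy--Khintchine construction of the heat semigroup.

Several ingredients are borrowed. Approximation by polynomials at every scale is
due to Campanato \cite{Cam} and, for viscosity solutions, to Caffarelli
\cite{Ca}. Bounding a tail by the information at all larger scales is as in
\cite{Se,DJZ}, and tails are treated modulo polynomials in \cite{DSV,DSVV}. The
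initial rescaling is that of \cite{JX}. Moving a derivative onto the kernel and
evaluating the operator at contact points both come from \cite{CS09}. Separating
small jumps from large ones is classical in probability, and
Lemma~\ref{lem:heat} follows \cite{SSW}. Lemma~\ref{lem:holder} is an instance of
the method of Ishii and Lions \cite{IL}, which was adapted to nonlocal equations
in \cite{BCI}.

Section~\ref{sec:TI} treats translation invariant equations of finite range, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The
approximation lemma used there is proved in the Appendix.

\section{Pointwise Schauder estimates in the spatial variables}

Throughout, $s=\sigma+\alpha$ and $d=[s]\in\{0,1,2\}$. A constant is
\emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_0,\alpha,\va_0$,
and $C,c$ denote positive universal constants. We write $L_H$ for the operator in
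\eqref{eq:main} with kernel $H$, and $\osc=\sup-\inf$. The definition of the norm
gives, for $0<r\le1$,
\begin{equation}\label{eq:norm}
\int_{B_r}|y|^2|H|\le r^{2-\sigma}\|H\|_\sigma,\qquad
\int_{\R^n\setminus B_r}|H|\le r^{-\sigma}\|H\|_\sigma,\qquad
\|r^{n+\sigma}H(r\,\cdot)\|_\sigma\le\|H\|_\sigma .
\end{equation}

\subsection{Translation invariant equations of finite range}\label{sec:TI}

Let $\Lambda_1=(1+2^{n+2}n/\sigma_0)\Lambda$, and let $\K$ be the class of even
kernels $H$ with
\[
\frac{(2-\sigma)\lambda}{|y|^{n+\sigma}}\one_{B_{1/2}}(y)\le H(y)\le
\frac{(2-\sigma)\Lambda_1}{|y|^{n+\sigma}}\one_{B_1}(y).
\]
Such kernels satisfy $\|H\|_\sigma\le C$. Hence, by \eqref{eq:norm},
\begin{equation}\label{eq:Lphi}
|L_H\varphi|\le C\big(r^{2-\sigma}\|\nabla^2\varphi\|_\infty
+r^{-\sigma}\|\varphi\|_\infty\big)\qquad(0<r\le1).
\end{equation}

If $H\ge0$ is even and $\int\min(|y|^2,1)H<\infty$, then for $t\ge0$ the function
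$\exp\big(-2t\int(1-\cos\xi\cdot y)H(y)\ud y\big)$ is the Fourier transform of a
probability measure. This is the L\'evy--Khintchine theorem
\cite[Theorem 8.1]{Sato}. Fix $H_0\in\K$, and let $S_t$ be convolution with the
measure obtained for $H=H_0$. Then $S_t$ is the heat semigroup of $L_{H_0}$: if
$\varphi$ and all its derivatives are bounded, then
$\partial_tS_t\varphi=L_{H_0}S_t\varphi$ and $S_0\varphi=\varphi$.

\begin{lem}\label{lem:heat}
For $0<t\le1$ and $0\le k\le3$, we have
$\|\nabla^kS_t\varphi\|_\infty\le Ct^{-k/\sigma}\|\varphi\|_\infty$.
\end{lem}

\begin{proof}
Put $\ell=t^{1/\sigma}$, and write $H_0$ as the sum of
$(2-\sigma)\lambda|y|^{-n-\sigma}\one_{B_{\ell/2}}$ and a nonnegative kernel. The
measure defining $S_t$ is then a convolution of two probability measures. The
first has Fourier transform $e^{-m(\ell\xi)}$, where
\[
m(\xi)=2(2-\sigma)\lambda\int_{B_{1/2}}\frac{1-\cos\xi\cdot y}{|y|^{n+\sigma}}\ud y\ge0 .
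\]
Keeping only $|y|<1/|\xi|$ gives $m(\xi)\ge c|\xi|^\sigma$ for $|\xi|\ge2$.
Differentiating under the integral gives $|\nabla^jm|\le C(1+|\xi|)$ for all
$j\ge1$. Thus $e^{-m}$ stays in a bounded subset of the Schwartz space for
$\sigma\in[\sigma_0,2)$, and so does its inverse Fourier transform $\Gamma$. The
first measure has density $\ell^{-n}\Gamma(x/\ell)$, whose $k$-th derivatives have
$L^1$ norm at most $C\ell^{-k}$.
\end{proof}

The solution of $v_t-L_{H_0}v=G$ in $\R^n\times(-1,0]$ with $v(\cdot,-1)=v_0$ is
\begin{equation}\label{eq:duhamel}
v(\cdot,t)=S_{t+1}v_0+\int_{-1}^tS_{t-\tau}G(\cdot,\tau)\ud\tau .
\end{equation}
We only use this formula when $v_0$, $G$ and all their $x$-derivatives are
bounded and $G$ is left continuous in $t$.

\begin{prop}\label{prop:TI}
Let $v$ be given by \eqref{eq:duhamel}, with $|v_0|\le1$ and $|\nabla G|\le1$.
Let $\mu=\min(\sigma,d)$ and $0<\theta\le4^{-1/\sigma_0}$. Then there is a
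polynomial $q(x)$ of degree at most $d$ such that
\[
\osc_{B_\theta}\big(v(\cdot,t)-q\big)\le C\theta^{1+\mu}|\log\theta|
\qquad\text{for all }t\in[-\theta^\sigma,0].
\]
\end{prop}

\begin{proof}
Fix $\tau\in[-1,-2\theta^\sigma]$, and put $\ell=|\tau|^{1/\sigma}\in[\theta,1]$
and $z(\cdot,t)=S_{t-\tau}G(\cdot,\tau)$. For $t\in[-\theta^\sigma,0]$ we have
$t-\tau\ge\ell^\sigma/2$. Lemma~\ref{lem:heat}, applied to $\nabla G$, and
\eqref{eq:Lphi} with $r=\ell$ give
\[
|\nabla^kz|\le C\ell^{1-k}\quad(k=1,2,3),\qquad
|\partial_t\nabla z|=|L_{H_0}\nabla z|\le C\ell^{-\sigma}.
\]
Let $q_\tau$ be the Taylor polynomial of degree $d$ of $z(\cdot,0)$ at the origin.
Estimating $z(\cdot,t)-z(\cdot,0)$ and $z(\cdot,0)-q_\tau$ separately, we get
\[
\osc_{B_\theta}\big(z(\cdot,t)-q_\tau\big)
\le C\theta^{1+\sigma}\ell^{-\sigma}+C\theta^{1+d}\ell^{-d}
\le C\theta(\theta/\ell)^\mu\le C\theta^{1+\mu}/|\tau| .
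\]
The same argument, with $\ell=1$, applies to $z=S_{t+1}v_0$ and its Taylor
polynomial $q_*$. Finally, for $-2\theta^\sigma<\tau<t$ the function
$S_{t-\tau}G(\cdot,\tau)$ has oscillation at most $2\theta$ in $B_\theta$, so these
values of $\tau$ contribute at most $4\theta^{1+\sigma}$. Integrating in $\tau$
proves the estimate with $q=q_*+\int_{-1}^{-2\theta^\sigma}q_\tau\ud\tau$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We show that a polynomial approximation which holds at all scales larger than $r$
also holds at a smaller scale, with the same constant. The universal constants
$R$ (large) and then $\gamma$ (small) are chosen in Step 4.

\medskip
\noindent\emph{Step 1: Normalization.}
We may assume that $\|u\|_\infty+M_f\le1$. Replace $u$, $K$ and $f$ by
\[
u(r_0x,r_0^\sigma t),\qquad r_0^{n+\sigma}K(r_0x,r_0y;r_0^\sigma t),\qquad
r_0^\sigma f(r_0x,r_0^\sigma t).
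\]
This preserves \eqref{eq:main}--\eqref{eq:C1}. By \eqref{eq:norm}, for a small
universal $r_0$ we have
\begin{equation}\label{eq:small}
\|K(x,\cdot\,;t)-K_0\|_\sigma+|f(x,t)-f(0,0)|\le\gamma r^\alpha
\quad\text{in }\overline Q_r,\quad 0<r\le1.
\end{equation}
It suffices to find $P$ with universally bounded coefficients such that
$|u(x,0)-P(x)|\le C|x|^s$ in all of $\R^n$, because this bound survives undoing the
scaling.

Given $M\ge1$, call a radius $r\in(0,1]$ \emph{good} if there is a polynomial
$p_r(x)$ of degree at most $d$, with $p_r(0)=0$, such that
\[
\osc_{B_r}\big(u(\cdot,t)-p_r\big)\le Mr^s\qquad\text{for all }t\in[-r^\sigma,0].
\]

\noindent\textbf{Claim.} \emph{There is a universal $\zeta\in(0,1)$ with the
following property. For any $M\ge1$ and $r\in(0,1]$, if all radii in $[r,1]$ are
good, then so is $\zeta r$.}

\medskip
In Steps 2--4 we assume that all radii in $[r,1]$ are good, and we write $p=p_r$.
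The constants $C$ do not depend on $M$, $R$ or $\gamma$.

\medskip
\noindent\emph{Step 2: Growth away from the origin.}
If $r\le r_1\le r_2\le\min(2r_1,1)$, then $|p_{r_1}-p_{r_2}|\le9Mr_1^s$ in
$B_{r_1}$. Hence $|\nabla^j(p_{r_1}-p_{r_2})(0)|\le CMr_1^{s-j}$ for $1\le j\le d$.
Since $s-j\ge\va_0$, summing over dyadic radii gives
\[
|\nabla^j(p-p_{r_1})(0)|\le CMr_1^{s-j}\qquad(r\le r_1\le1,\ 1\le j\le d).
\]
As $|p_1|\le M+2$ in $B_1$, the coefficients of $p$ are bounded by $CM$. Moreover,
\begin{equation}\label{eq:growth}
|u(x,t)-u(0,t)-p(x)|\le CM\max(r,|x|)^s\qquad(x\in\R^n,\ -r^\sigma\le t\le0).
\end{equation}
For $|x|\le1$, this follows by comparing $p$ with $p_{r_1}$ for
$r_1=\max(r,|x|)$. For $|x|>1$, it follows from $|u|\le1$ and
$|p(x)|\le CM|x|^d$.

\medskip
\noindent\emph{Step 3: Splitting the kernel.}
Let $R\ge2^{1+1/\sigma_0}$ and $\rho=r/(2R)$. Take a smooth radial cutoff
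$0\le\chi\le1$, supported in $B_\rho$ and equal to $1$ in $B_{\rho/2}$, with
$|\nabla\chi|\le C/\rho$. Define
\[
c_\rho=\frac{\int(1-\chi)K_0}{\int\chi},\qquad
K^\flat=\chi(y)\big(K(x,y;t)+c_\rho\big),\qquad J=(1-\chi)K_0-c_\rho\chi .
\]
Then
\begin{equation}\label{eq:split}
K=K^\flat+J+(1-\chi)(K-K_0).
\end{equation}
By \eqref{eq:ell}, $0\le c_\rho\le(2-\sigma)(\Lambda_1-\Lambda)\rho^{-n-\sigma}$. The
function $J$ is even and $C^1$, it has integral zero, and by \eqref{eq:ell} and
\eqref{eq:C1},
\[
|J(y)|\le C(\rho+|y|)^{-n-\sigma},\qquad|\nabla J(y)|\le C(\rho+|y|)^{-n-\sigma-1}.
\]
In particular $L_Ju=2J*u$, where the convolution is in $x$.

By Lemma~\ref{lem:touch}, the integral $Lu$ converges absolutely at every contact
point, so we may insert \eqref{eq:split} into it. In the sense explained after
that lemma, we obtain
\begin{equation}\label{eq:flat}
(u-p)_t-L_{K^\flat}(u-p)=g+E\quad\text{in }Q_r,
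\end{equation}
where
\begin{align*}
g&=f(0,0)+\int\delta p\,\chi\,(K_0+c_\rho)\ud y+2J*u,\\
E&=f-f(0,0)+\int\big[\chi\,\delta p+(1-\chi)\,\delta u\big](K-K_0)\ud y .
\end{align*}

We first estimate $\nabla g$ in $\overline Q_r$. Since $d\le2$, the difference
$\delta p$ does not depend on $x$, so $\nabla g=2\nabla J*u$. Since $d<\sigma+1$, we
may integrate by parts to get $\nabla J*p=J*\nabla p$. This vanishes because
$\nabla p$ is affine and $J$ is even with integral zero. Likewise $\nabla J*1=0$.
Hence $\nabla g=2\nabla J*(u-u(0,t)-p)$. By \eqref{eq:growth} and the inequality
$r+|y|\le(r/\rho)(\rho+|y|)$,
\begin{equation}\label{eq:g}
|\nabla g|\le CM\Big(\frac r\rho\Big)^s\int_{\R^n}(\rho+|y|)^{\alpha-n-1}\ud y
\le C_1Mr^s\rho^{-\sigma-1},
\end{equation}
with a universal $C_1\ge1$. Also, $g$ is bounded, and it is left continuous in $t$
because $u$ is bounded and left continuous in $L^1_{\rm loc}$.

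Next we estimate $E$ in $\overline Q_r$. For $|y|\ge1$, the bracket in $E$ is at
most $4$ in absolute value. For $|y|<1$, write it as
$\delta p+(1-\chi)\delta(u-p)$. Wherever $\chi(y)\ne1$ we have $r\le4R|y|$. So, by
Step 2, the bracket is bounded by $CM(|y|^2+R^3|y|^s)$. For any kernel $H$,
\eqref{eq:norm} gives
\[
\int_{B_1}|y|^s|H|\le\sum_{j\ge1}2^{-(j-1)s}2^{j\sigma}\|H\|_\sigma\le C\|H\|_\sigma .
\]
Together with \eqref{eq:norm} for $r=1$ and \eqref{eq:small}, this yields
\begin{equation}\label{eq:E}
|E|\le CR^3\gamma Mr^\alpha .
\end{equation}

\medskip
\noindent\emph{Step 4: Proof of the claim.}
Since $2\rho^\sigma\le r^\sigma$, we can define on $\overline B_{2R}\times[-2,0]$
\[
w(x,t)=\frac{(u-p)(\rho x,\rho^\sigma t)}{C_1Mr^s},\qquad
\tilde g(x,t)=\frac{\rho^\sigma g(\rho x,\rho^\sigma t)}{C_1Mr^s}.
\]
The kernels $H(x,y;t)=\rho^{n+\sigma}K^\flat(\rho x,\rho y;\rho^\sigma t)$ and
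$H_0=H(0,\cdot\,;0)$ belong to $\K$. Because $r$ is good, $w(\cdot,t)$ has
oscillation at most $1$ in $B_{2R}$ for each $t$. By \eqref{eq:norm},
\eqref{eq:small} and \eqref{eq:flat}--\eqref{eq:E}, in $B_{R+1}\times(-2,0]$ we have
\[
|\nabla\tilde g|\le1,\qquad\|H(x,\cdot\,;t)-H_0\|_\sigma\le\gamma,\qquad
|w_t-L_Hw-\tilde g|\le CR^3\gamma .
\]
If $\gamma$ is small in terms of $R$, Lemma~\ref{lem:appr} applies. Combining it
with Proposition~\ref{prop:TI}, we find for each $\theta\in(0,4^{-1/\sigma_0}]$ a
polynomial $q$ of degree at most $d$ such that
\begin{equation}\label{eq:improve}
\osc_{B_\theta}\big(w(\cdot,t)-q\big)\le C\big(\theta^{1+\mu}|\log\theta|+Re^{-R}\big)
\qquad(-\theta^\sigma\le t\le0).
\end{equation}
Now $1+\mu-s=\min(1-\alpha,\,d+1-s)\ge\nu$, where $\nu=\min(1-\alpha,\va_0)$. Take
$\theta=R^{-4/\nu}$ and $\zeta=\theta/(2R)$. Since $s<3$, the right-hand side of
\eqref{eq:improve} is at most
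\[
C\big(R^{-1}\log R+R^{4+12/\nu}e^{-R}\big)\,\zeta^s .
\]
Fix a universal $R$ so large that $\theta\le4^{-1/\sigma_0}$ and this quantity is at
most $\zeta^s/C_1$. Then fix $\gamma$. As $\theta\rho=\zeta r$, scaling back shows
that $\zeta r$ is good, with
$p_{\zeta r}(x)=p(x)+C_1Mr^s\big(q(x/\rho)-q(0)\big)$. The claim is proved.

\medskip
To finish, take $M=2\zeta^{-3}$. All radii in $[\zeta,1]$ are good, with $p_r=0$. By
the claim and induction, all radii in $[\zeta^k,1]$ are good for every $k$. By
Step 2, the coefficients of $p_r$ are universally bounded, so $p_r$ converges to a
polynomial $p_0$ along some sequence $r\to0$. Passing to the limit in
\eqref{eq:growth} at $t=0$ proves the theorem with $P=u(0,0)+p_0$. \qed

\appendix

\section{An approximation lemma}

We begin with the definition from \cite[Section 2]{CD2}, for a bounded function
$u$ on $\R^n\times(-5^\sigma,0]$. One requires that $u$ be continuous in $Q_5$, and
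that $u(\cdot,t')\to u(\cdot,t)$ in $L^1_{\rm loc}(\R^n)$ as $t'\uparrow t$. For
bounded $u$, the latter is the condition $u\in C(-5^\sigma,0;L^1(\omega))$ of
\cite{CD2}. Suppose that a polynomial $\varphi$, quadratic in $x$ and affine in $t$,
touches $u$ strictly from above at $(x,t)$ in a cylinder
$B_h(x)\times(t-h',t]\subset Q_5$. Extend $\varphi$ by $u$ outside this cylinder.
Then $u$ is a \emph{viscosity solution} if $\varphi_t-L\varphi\le f$ at $(x,t)$ in
every such situation, and the reverse inequality holds for contact from below.

We say that a function $w$ is \emph{touched from above at $(x,t)$ with slope $b$}
if, for some $\xi\in\R^n$ and $N>0$,
\[
w(x+y,t-\tau)\le w(x,t)+\xi\cdot y+N|y|^2-(b+o(1))\tau
\qquad\text{as }(y,\tau)\to0,\ \tau\ge0 .
\]
It is touched from below with slope $b$ if $-w$ is touched from above with slope
$-b$. The next observation is \cite[Lemma 3.3]{CS09} in parabolic form.

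\begin{lem}\label{lem:touch}
If a viscosity solution $u$ of \eqref{eq:main} is touched from above at
$(x,t)\in Q_5$ with slope $b$, then $Lu(x,t)$ converges absolutely and
$b-Lu(x,t)\le f(x,t)$. For contact from below, the inequality is reversed.
\end{lem}

\begin{proof}
Since $\delta u(x,y;t)\le2N|y|^2$ for small $y$, the function $(\delta u)^+K$ is
integrable. For $\eta>0$, use the test polynomial
$u(x,t)+\xi\cdot y+(N+1)|y|^2-(b-\eta)\tau$ in a cylinder of small radius $h$. This
gives
\[
b-\eta-C(N+1)h^{2-\sigma}-\int_{\R^n\setminus B_h}\delta u\,K\ud y\le f(x,t).
\]
Let $h\to0$, using monotone convergence, and then let $\eta\to0$.
\end{proof}

All equations and inequalities for $w_t-L_Hw$ are understood in this pointwise
sense. For example, $|w_t-L_Hw-g|\le\va$ means that $L_Hw$ converges absolutely at
every contact point, that $b-L_Hw-g\le\va$ at contact points from above, and that
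$b-L_Hw-g\ge-\va$ at contact points from below.

Suppose that $v$ is $C^2$ in $x$ and is the time integral of a bounded function
$v_t$, and that $v_t(x',t')\to v_t(x,t)$ as $(x',t')\to(x,t)$ with $t'\le t$. Then
subtracting $v$ from $w$ preserves contact points and changes slopes by $v_t$. This
applies in particular to the functions \eqref{eq:duhamel}, for which
$v_t=L_{H_0}v+G$.

In the two lemmas below, $R\ge2$, the function $w$ is continuous in
$\overline B_{2R}\times[-2,0]$, and
\begin{equation}\label{eq:osc}
\osc_{B_{2R}}w(\cdot,t)\le1\qquad\text{for every }t\in[-2,0].
\end{equation}
We put $\Omega=B_{R+1}\times(-2,0]$ and $\beta=\sigma_0/4$. The kernels $H_0$ and
$H(x,\cdot\,;t)$, for $(x,t)\in\Omega$, belong to $\K$.

\begin{lem}\label{lem:holder}
There is a universal $\va_1>0$ with the following property. If
$\|H(x,\cdot\,;t)-H_0\|_\sigma\le\va_1$ and $|w_t-L_Hw|\le A_0$ in $\Omega$, then
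\[
|w(x,-1)-w(x',-1)|\le C(1+A_0)|x-x'|^\beta\qquad(x,x'\in\overline B_R).
\]
\end{lem}

\begin{proof}
Take a smooth $\phi\ge0$ with $\phi=0$ in $\overline B_R$, $\phi=1$ outside
$B_{R+1}$ and $|\nabla^2\phi|\le C$. Put $\psi(x,t)=\phi(x)+(t+1)^2$. Let $A\ge1$, and
suppose that
\[
\eta:=w(x_0,-1)-w(x_0',-1)-A|x_0-x_0'|^\beta>0\quad\text{for some }x_0,x_0'\in\overline B_R .
\]
We must show that $A\le C(1+A_0)$. By uniform continuity, there is $k>0$ such that
$w(x,t)-w(x,t')-k(t-t')^2<\eta$ for all $x,t,t'$. Let $(x,t,x',t')$ maximize
\[
\Phi=w(x,t)-w(x',t')-A|x-x'|^\beta-\psi(x,t)-\psi(x',t')-k(t-t')^2
\]
over $(\overline B_{2R}\times[-2,-1])^2$, and put $a=x-x'$. The maximum is at least
$\eta$, so
\[
A|a|^\beta+\psi(x,t)+\psi(x',t')<w(x,t')-w(x',t')\le1 .
\]
Hence $0<|a|<1$, and both points lie in $\Omega$. Thus $w$ is touched from above at
$(x,t)$ with slope $2k(t-t')+2(t+1)$, and from below at $(x',t')$ with slope
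$2k(t-t')-2(t'+1)$. It follows that
\begin{equation}\label{eq:IL}
L_Hw(x,t)-L_Hw(x',t')\ge-4-2A_0 .
\end{equation}

For $|y|\le1$, put
\begin{gather*}
X=\delta w(x,y;t)-\delta\phi(x,y),\qquad X'=-\delta w(x',y;t')-\delta\phi(x',y),\\
D=|a+y|^\beta+|a-y|^\beta-2|a|^\beta .
\end{gather*}
In $\Phi$, translate by $\pm y$ first $x$, then $x'$, and then both points. This
gives $X\le AD$, $X'\le AD$ and $X+X'\le0$. Writing $H_1=H(x,\cdot\,;t)$ and
$H_2=H(x',\cdot\,;t')$, we deduce that
\begin{equation}\label{eq:XX}
\begin{split}
XH_1+X'H_2&\le\min(H_1,H_2)(X+X')+|H_1-H_2|\max(X,X')\\
&\le-2A\min(H_1,H_2)D^-+A|H_1-H_2|D^+ .
\end{split}
\end{equation}
By concavity,
$D\le2(|a|^2+|y|^2)^{\beta/2}-2|a|^\beta\le2\min(|a|^{\beta-2}|y|^2,|y|^\beta)$. Apply
\eqref{eq:norm} in $B_{|a|}$ and in the dyadic annuli around it that meet $B_1$.
Since $\sigma-\beta\ge3\sigma_0/4$, we get
\[
\int|H_1-H_2|D^+\le C\va_1\sum_{j\ge0}(2^j|a|)^{\beta-\sigma}\le C\va_1|a|^{\beta-\sigma}.
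\]
On the other hand, for $|y|\le|a|/2$, Taylor's formula gives
\[
D=\beta|a|^{\beta-2}\Big(|y|^2-(2-\beta)\frac{(a\cdot y)^2}{|a|^2}\Big)
+O(|a|^{\beta-4}|y|^4).
\]
As $\beta<1/2$, it follows that $D\le-c|a|^{\beta-2}|y|^2$ in the cone
$(a\cdot y)^2\ge\frac34|a|^2|y|^2$, for $|y|\le c|a|$. Therefore
\[
\int\min(H_1,H_2)D^-\ge c|a|^{\beta-2}(2-\sigma)\int_0^{c|a|}r^{1-\sigma}\ud r
\ge c|a|^{\beta-\sigma}.
\]
Now integrate \eqref{eq:XX} and use $|L_H\phi|\le C$. If $\va_1$ is small, the
left-hand side of \eqref{eq:IL} is at most $C-cA|a|^{\beta-\sigma}\le C-cA$. Thus
$A\le C(1+A_0)$.
\end{proof}

\begin{lem}\label{lem:appr}
There is $\va>0$, depending only on $R$ and the universal parameters, with the
following property. Let $g$ be bounded in $\Omega$ and left continuous in $t$, and
suppose that
\[
|\nabla g|\le1,\qquad\|H(x,\cdot\,;t)-H_0\|_\sigma\le\va,\qquad
|w_t-L_Hw-g|\le\va\qquad\text{in }\Omega .
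\]
Then there is a function $v$ of the form \eqref{eq:duhamel}, with $|v_0|\le1$ and
$|\nabla G|\le1$, such that
\[
\osc_{B_1}\,(w-v)(\cdot,t)\le CRe^{-R}\qquad\text{for all }t\in[-1,0].
\]
\end{lem}

\begin{proof}
Subtract $w(0,-1)+\int_{-1}^tg(0,\tau)\ud\tau$ from $w$, and $g(0,t)$ from $g$. This
affects neither the hypotheses nor the conclusion, so we may assume that
$w(0,-1)=0$ and $g(0,t)=0$. For $\va\le\min(\va_1,1)$, Lemma~\ref{lem:holder} then
applies with $A_0=R+2$.

Let $\pi$ be the nearest point projection onto $\overline B_R$, which is
$1$-Lipschitz. Let $v_0$ and $G(\cdot,t)$ be the mollifications in $x$, at a scale
$h\in(0,1)$, of $w(\pi x,-1)$ and $g(\pi x,t)$. Then $|v_0|\le1$, $|\nabla G|\le1$
and $|G|\le R$. As $S_t$ is convolution with a probability measure, the function $v$
in \eqref{eq:duhamel} satisfies $|v|\le R+1$ and $|\nabla^2v|\le Ch^{-2}$. By
\eqref{eq:norm}, $|(L_H-L_{H_0})v|\le C\va h^{-2}$. Choose first $h$ and then $\va$ so
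small that, for $x\in\overline B_R$ and $t\in(-1,0]$,
\begin{equation}\label{eq:err}
|w(x,-1)-v_0(x)|\le CRh^\beta<e^{-R},\qquad
|v_t-L_Hv-g|+\va\le h+C\va h^{-2}+\va<e^{-R}.
\end{equation}

Since $H$ is supported in $B_1$, \eqref{eq:norm} gives
$|L_H\cosh|x||\le C_0\cosh|x|$ with a universal $C_0$. Put
\[
\Psi(x,t)=\kappa\,e^{(C_0+1)(t+1)}\cosh|x|,\qquad\kappa=\frac{2R+4}{\cosh(R-1)-1}.
\]
Then $e^{-R}\le\kappa\le CRe^{-R}$, and $\Psi_t-L_H\Psi\ge\Psi\ge\kappa$ for $t\ge-1$.

Suppose that $w-v-\Psi$ has a positive maximum over $\overline B_R\times[-1,0]$, at a
point $(x,t)$. By \eqref{eq:err}, $t>-1$. By \eqref{eq:osc}, the oscillation of
$(w-v)(\cdot,t)$ in $\overline B_R$ is at most $2R+3$, whereas
$\Psi(x,t)-\Psi(0,t)\ge2R+4$ if $|x|\ge R-1$. Hence $|x|<R-1$. So $w$ is touched
from above at $(x,t)$ with slope $v_t+\Psi_t$. As $H$ is supported in $B_1$, we also
have $L_Hw\le L_H(v+\Psi)$ there. Consequently
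\[
\kappa\le\Psi_t-L_H\Psi\le\va-(v_t-L_Hv-g)<e^{-R},
\]
a contradiction. Thus $w-v\le\Psi$, and in the same way $v-w\le\Psi$. Since
$\Psi\le CRe^{-R}$ in $B_1\times[-1,0]$, the lemma follows.
\end{proof}

\end{document}
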